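\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\caA}{{\mathcal A}}
\newcommand{\caB}{{\mathcal B}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\detP}{\operatorname{det}_P}
\newcommand{\vsmall}{\mathcal{O}(L^{-\infty})}
\newcommand{\Qb}{\overline{Q}}

\title{The rational many-body index from a sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

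\begin{document}

\begin{abstract}
Bachmann, Bols, De Roeck and Fraas showed that a locality-preserving, charge-conserving unitary which leaves a gapped $p$-dimensional ground state space invariant transports an integer multiple of $1/p$ units of charge across a cut. We give a short proof of this theorem. A double commutator sum rule takes the place of the clustering theorem, and a single determinant identity takes the place of the differential equation in the flux. The only external input is the Lieb-Robinson bound. The proof also needs weaker hypotheses: the ground state energies may have any spread, $p$ may grow polynomially with the diameter $L$ of the system, and the gap may close at any rate slower than $L^{-1}\log L$.
\end{abstract}

\maketitle

\section{Introduction}

Several quantization phenomena in condensed matter physics share one mechanism: a process that returns a gapped system to its ground state can move only discrete amounts of charge. This idea underlies Laughlin's account of the quantum Hall effect~\cite{Laughlin}, the Thouless pump~\cite{Thouless}, and Oshikawa's approach~\cite{Oshikawa} to the Lieb-Schultz-Mattis theorem~\cite{LSM}. For independent fermions, the transported charge is the index of a pair of projections~\cite{ASS}. With interactions and beyond one dimension, proofs came later, in~\cite{Hastings,NS} for the Lieb-Schultz-Mattis theorem and in~\cite{HM} for the Hall conductance.

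Bachmann, Bols, De Roeck and Fraas brought these results together in one index theorem, first for a unique ground state~\cite{BBDF1} and then for a ground state projection $P$ of rank $p$~\cite{BBDF2,BBDF3}. Let $Q$ be the charge in a region with two distant boundaries, and let $U$ be a locality-preserving, charge-conserving unitary commuting with $P$. Then $U^*QU-Q=T_-+T_+$, with one term at each boundary, and the theorem says that $\Tr(PT_-)$ is an integer up to a superpolynomially small error. The proof in~\cite{BBDF3} has two substantial parts. The first is a clustering theorem for an isolated group of eigenvalues, proved in an appendix there, which serves to decouple the two boundaries. The second is the construction of a flux-dependent family of unitaries, for which a differential equation on $\ran(P)$ is derived and solved.

In this paper we prove the theorem without either part. We use instead that, for a Hamiltonian $H$ with a gap $\gamma$ above $\ran(P)$ and for any matrix $X$,
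\begin{equation}\label{eq:sumrule}
\gamma\,\Vert [X,P]\Vert_2^2\leq \Tr\big(P\,[[X^*,H],X]\big),
\end{equation}
where $\Vert\cdot\Vert_2$ is the Hilbert-Schmidt norm. The double commutator is located where $X$ is. It follows in a few lines that if a sum of two distant operators, or a product of two distant unitaries, commutes with $P$, then so does each of the two. The theorem is then obtained by taking the determinant of one algebraic identity, equation~\eqref{eq:identity} below. Since clustering is not used, the restriction on the spread of the ground state energies in~\cite{BBDF3} is not needed.

Most of the ingredients have a history. The dressed charge $\Qb$ and the determinant of a group commutator are from~\cite{BBDF1,BBDF2,BBDF3}, where the dressing builds on quasi-adiabatic continuation~\cite{Hastings,HW}. We use a plain Gaussian time average, a filter that goes back to~\cite{Hastings}. The closest precedent for Section~\ref{sec:main} is the proof for \emph{free} fermions in the supplementary material of~\cite{BBDF2}, inspired in turn by~\cite{Kitaev}. It already exponentiates an operator that agrees with $U^*\Qb U$ at one boundary and with $\Qb$ at the other. There $P$ is a one-particle projection with a rapidly decaying kernel, so the boundaries decouple for free, and the authors take the longer route described above for interacting systems. Double commutator bounds such as~\eqref{eq:sumrule} are classical in the study of low-lying states~\cite{HvdL,KT}, and energy estimates comparing one twist with a twist-antitwist pair appear in~\cite{Hastings,NS,HM}. Our contribution is to observe that~\eqref{eq:sumrule} lets the locality of $H$ stand in for the missing locality of the many-body projection $P$, so that the free fermion argument goes through with interactions.

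Finally, we work in large finite volumes, as in~\cite{BBDF3}. Infinite-volume quantization theorems, which concern pure states and have different hypotheses, can be found in~\cite{KS,Drouot}.

\section{Setting}

The setting is that of~\cite{BBDF3}. Let $\Lambda$ be a finite graph of diameter $L$, each vertex of which carries a spin $\bbC^n$ or a fixed number of fermionic modes. In the fermionic case, observables are the even operators. In both cases, observables with disjoint supports commute.

Every object below is a sequence indexed by $L$, which runs through an infinite subset of $\bbN$ and is taken large whenever needed. Constants $c,C>0$ do not depend on $L$. A sequence of numbers or operators is \emph{tame} if its norm is bounded by a fixed power of $L$. We write
\begin{equation*}
A\approx B\qquad\text{if}\qquad \Vert A-B\Vert=\vsmall,
\end{equation*}
that is, if $\Vert A-B\Vert\leq C_kL^{-k}$ for every $k$. This relation survives multiplication by tame factors. For self-adjoint operators it survives exponentiation, because $\Vert\ep{\iu A}-\ep{\iu B}\Vert\leq\Vert A-B\Vert$.

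\subsection{Spatial structure}
For $S\subset\Lambda$, let $S_{(r)}$ be the set of vertices within distance $r$ of $S$, and let $\partial S:=S_{(1)}\cap(\Lambda\setminus S)_{(1)}$. Balls of radius $r$ are assumed to have at most $C(1+r)^d$ vertices, so that $|\Lambda|$ is tame. We fix a region $\Gamma\subset\Lambda$ with
\begin{equation*}
\partial\Gamma=\partial_-\cup\partial_+,\qquad \dist(\partial_-,\partial_+)\geq cL.
\end{equation*}
Half of a torus is the example to keep in mind.

\subsection{Hamiltonian and charge}\label{sec:charge}
Let $h_Z$ and $q_Z$ be self-adjoint observables supported in $Z\subset\Lambda$, of norm at most $C$, and vanishing if $\diam(Z)>R$ for a fixed $R$. The $q_Z$ commute with one another and have integer spectrum. We set
\begin{equation*}
H:=\sum_{Z\subset\Lambda}h_Z,\qquad Q_S:=\sum_{Z\subset S}q_Z,\qquad Q:=Q_\Gamma,
\end{equation*}
all of which are tame, and we assume that $[H,Q_\Lambda]=0$. Consequently,
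\begin{equation}\label{eq:current}
\iu[H,Q]=J_-+J_+,
\end{equation}
where $J_\pm$ is self-adjoint, tame and supported in $(\partial_\pm)_{(C)}$. To see this, average each $h_Z$ over conjugation by $\ep{\iu\phi Q_\Lambda}$, $\phi\in[0,2\pi]$. The averaged terms have bounded range, add up to $H$ and commute with $Q_\Lambda$. Hence they commute with $Q$ unless they are close to both $\Gamma$ and $\Lambda\setminus\Gamma$.

\subsection{Almost local operators and boundary algebras}\label{sec:local}
Given a sequence of sets $Z$, an observable $A$ belongs to $\caA_Z$ if for every $r\geq1$ there is an observable $A_r$ supported in $Z_{(r)}$ such that $\Vert A-A_r\Vert\leq C_k\Vert A\Vert\,|Z|\,r^{-k}$ for all $k$. A unitary $U$ is \emph{locality-preserving} if $U^*\caA_ZU\subset\caA_Z$ for every such sequence.

A coarser notion suffices for the proof. Let $\caB_\pm$ consist of the tame observables $X$ such that $X\approx X'$ for some $X'$ supported within distance $o(L)$ of $\partial_\pm$. These are $*$-algebras, and
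\begin{equation}\label{eq:algebras}
[\caB_-,\caB_+]\approx0,\qquad [H,\caB_\pm]\subset\caB_\pm,\qquad U^*\caB_\pm U\subset\caB_\pm
\end{equation}
for any locality-preserving $U$. The first two properties hold because the boundaries are far apart and $H$ has finite range. For the third, take $r=\lceil\sqrt L\rceil$ in the definition of $\caA_Z$, with $Z$ a neighbourhood of $\partial_\pm$ of width $o(L)$ that supports $X'$. The same choice of $r$ shows that $\caB_\pm$ contains all tame elements of $\caA_{\partial_\pm}$.

\section{The index theorem}

Let $E_1\leq E_2\leq\ldots$ be the eigenvalues of $H$, repeated according to multiplicity.

\begin{assumption}[Gap]\label{ass:gap}
There are a tame integer $p\geq 1$ and $\gamma\in(0,1]$ such that
\begin{equation*}
E_{p+1}-E_p\geq\gamma,\qquad \gamma L/\log L\to\infty.
\end{equation*}
\end{assumption}

We denote by $P$ the spectral projection of rank $p$ associated with $E_1,\ldots,E_p$. In~\cite{BBDF3}, both $p$ and $\gamma$ are independent of $L$, and it is required in addition that $E_p-E_1\leq\Delta<\gamma/2$. That is a special case of Assumption~\ref{ass:gap}, since $\gamma$ can always be decreased to at most $1$.

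\begin{assumption}[Symmetry]\label{ass:U}
The unitary $U$ is locality-preserving, $[U,Q_\Lambda]=0$, and $[U,P]\approx0$.
\end{assumption}

By \emph{transport operators} for $U$ we mean self-adjoint $T_\pm\in\caB_\pm$ such that
\begin{equation}\label{eq:T}
U^*QU\approx Q+T_-+T_+,\qquad \ep{2\pi\iu(Q+T_\pm)}\approx1.
\end{equation}
The second condition restricts the constant that could be moved from one term to the other. The operators $T_\pm\in\caA_{\partial_\pm}$ fixed in~\cite{BBDF3} have these properties. The proof below applies to any choice, and for completeness we check in Appendix~\ref{app:T} that a choice always exists.

\begin{thm}\label{thm:index}
Under Assumptions~\ref{ass:gap} and~\ref{ass:U}, any transport operators satisfy
\begin{equation*}
\dist\big(\Tr(PT_-),\bbZ\big)=\vsmall.
\end{equation*}
\end{thm}

Thus the charge transported across $\partial_-$ in the state $p^{-1}P$ is a multiple of $1/p$, up to $\vsmall$. The statement contains the main result of~\cite{BBDF3}, Theorem~3.2 there.

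\section{Proof of Theorem~\ref{thm:index}}

\subsection{Preliminaries}
We need three lemmas. The first decouples the two boundaries. Throughout, $X_{jk}$ are matrix elements in an orthonormal eigenbasis of $H$.

\begin{lemma}\label{lem:split}
Let $X_\pm\in\caB_\pm$. Suppose that $X=X_-+X_+$, or that $X=X_-X_+$ with $X_+$ unitary. If $[X,P]\approx0$, then $[X_-,P]\approx0$.
\end{lemma}

\begin{proof}
For any matrix $Y$ we have $[Y^*,H]_{jk}=(E_k-E_j)\overline{Y_{kj}}$, and therefore
\begin{equation*}
\Tr\big(P[[Y^*,H],Y]\big)=\sum_{j\leq p}\sum_k(E_k-E_j)\big(|Y_{kj}|^2+|Y_{jk}|^2\big).
\end{equation*}
The terms with $k\leq p$ cancel under $j\leftrightarrow k$. In all others $E_k-E_j\geq\gamma$, so the sum is at least $\gamma\Vert[Y,P]\Vert_2^2$. This proves~\eqref{eq:sumrule}.

Let $B:=[X_-^*,H]\in\caB_-$. Set $B':=B$ in the case of a sum and $B':=X_+^*B$ in the case of a product. Since $X_+$ commutes with $\caB_-$ up to $\vsmall$, we have $[B,X_-]\approx[B',X]$ in both cases. Hence
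\begin{equation*}
\gamma\Vert[X_-,P]\Vert_2^2\leq\Tr\big(P[B,X_-]\big)\approx\Tr\big(P[B',X]\big)=\Tr\big([X,P]B'\big)\approx0,
\end{equation*}
because the traces are over operators of rank at most $2p$, and $p$ and $B'$ are tame. As $1/\gamma$ is tame too, the claim follows.
\end{proof}

The second lemma uses the Lieb-Robinson bound~\cite{LR}, in the following standard form; see~\cite{HK,NSY2} for spins and~\cite{NSY1} for fermions. Let $\tau_t(A):=\ep{\iu tH}A\ep{-\iu tH}$. There are $C,v,\mu>0$, depending only on the range and strength of the interaction and on the growth of balls, such that observables $A,B$ supported in $S,S'$ obey
\begin{equation*}
\Vert[\tau_t(A),B]\Vert\leq C|S|\,\Vert A\Vert\Vert B\Vert\,\ep{v|t|-\mu\dist(S,S')}.
\end{equation*}
Let $\tau'$ be the dynamics of $H':=\sum_{Z\subset S_{(r)}}h_Z$, which satisfies the same bound. Then $\tau'_t(A)$ is supported in $S_{(r)}$, and Duhamel's formula gives
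\begin{equation}\label{eq:LR}
\Vert\tau_t(A)-\tau_t'(A)\Vert\leq\Big|\int_0^t\Vert[H-H',\tau'_s(A)]\Vert\dd s\Big|\leq C|\Lambda|^2\Vert A\Vert\,|t|\,\ep{v|t|-\mu r}.
\end{equation}

\begin{lemma}\label{lem:dress}
There are self-adjoint $K_\pm\in\caB_\pm$ such that $\Qb:=Q+K_-+K_+$ satisfies $[\Qb,P]\approx0$.
\end{lemma}

\begin{proof}
Let $r:=\sqrt{L\log L/\gamma}$. By Assumption~\ref{ass:gap}, $r=o(L)$ and $\ep{-cr}\leq\ep{-c\gamma r}\approx0$ for every $c>0$. With $g$ the centred Gaussian density of variance $r/\gamma$, set
\begin{equation*}
K_\pm:=\int g(t)\int_0^t\tau_s(J_\pm)\dd s\dd t,\qquad\text{so that}\qquad \Qb=\int g(t)\,\tau_t(Q)\dd t
\end{equation*}
by~\eqref{eq:current}. Then $\Qb_{jk}=\ep{-r(E_j-E_k)^2/(2\gamma)}Q_{jk}$, whence
\begin{equation*}
\Vert[\Qb,P]\Vert_2\leq\ep{-\gamma r/2}\Vert[Q,P]\Vert_2\leq \ep{-\gamma r/2}\sqrt{2p}\,\Vert Q\Vert\approx0.
\end{equation*}
The operators $K_\pm$ are self-adjoint and tame. Replacing $\tau$ by $\tau'$ in their definition yields operators supported within distance $r+C$ of $\partial_\pm$. Up to tame factors, the error is at most $\ep{-\mu r/2}$ from the times $|t|\leq\mu r/(2v)$, by~\eqref{eq:LR}, and at most $\ep{-\mu^2\gamma r/(8v^2)}$ from the remaining times, by the Gaussian tail. Hence $K_\pm\in\caB_\pm$.
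\end{proof}

The third lemma is where the integrality of charge enters. For self-adjoint $X$, let
\begin{equation*}
W(X):=\ep{2\pi\iu(Q+X)}.
\end{equation*}

\begin{lemma}\label{lem:W}
If $X_\pm\in\caB_\pm$ are self-adjoint, then $W(X_\pm)\in\caB_\pm$ and
\begin{equation*}
W(X_-+X_+)\approx W(X_-)W(X_+).
\end{equation*}
\end{lemma}

\begin{proof}
Passing to self-adjoint approximants, we may assume that $X_\pm$ is supported within distance $o(L)$ of $\partial_\pm$. Let $Q_\pm$ be the sum of those terms $q_Z$ of $Q$ for which $Z$ meets the support of $X_\pm$. The operators $Q_-+X_-$, $Q_++X_+$ and $Q-Q_--Q_+$ commute, and the last has integer spectrum. So $W(X_-+X_+)$ is the product of the two unitaries $\ep{2\pi\iu(Q_\pm+X_\pm)}\in\caB_\pm$. These equal $W(X_\pm)$, because $Q-Q_\pm$ has integer spectrum and commutes with $Q_\pm+X_\pm$.
\end{proof}

Lastly, let $\detP(A)$ be the determinant of $PAP$ on $\ran(P)$. By multilinearity, $|\detP(A)-\detP(B)|\leq p\Vert A-B\Vert$ for contractions, so $\detP$ respects $\approx$ on them. If $V,V'$ are unitary and $[V,P]\approx0$, then $PVV'P\approx PVPV'P$, and so
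\begin{equation}\label{eq:det1}
\detP(VV')\approx\detP(V)\detP(V').
\end{equation}
If $A$ is self-adjoint and $[A,P]\approx0$, then $A\approx PAP+(1-P)A(1-P)$, and so
\begin{equation}\label{eq:det2}
[\ep{\iu A},P]\approx0,\qquad \detP(\ep{\iu A})\approx\ep{\iu\Tr(PA)}.
\end{equation}

\subsection{The main argument}\label{sec:main}
With $K_\pm$ and $\Qb$ from Lemma~\ref{lem:dress}, define
\begin{equation*}
D_\pm:=T_\pm+U^*K_\pm U-K_\pm,\qquad W_\pm:=W(K_\pm).
\end{equation*}
Both belong to $\caB_\pm$, by~\eqref{eq:algebras} and Lemma~\ref{lem:W}. From~\eqref{eq:T} and Lemma~\ref{lem:W} we get
\begin{equation*}
D_-+D_+\approx U^*\Qb U-\Qb,\qquad W_-W_+\approx\ep{2\pi\iu\Qb}.
\end{equation*}
The right-hand sides commute with $P$ up to $\vsmall$, since $U$ and $\Qb$ do. Lemma~\ref{lem:split} therefore gives
\begin{equation}\label{eq:commute}
[D_-,P]\approx0,\qquad [W_-,P]\approx0.
\end{equation}
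Next, by Lemma~\ref{lem:W} and the two relations in~\eqref{eq:T},
\begin{equation*}
U^*W_-U=\ep{2\pi\iu\,U^*(Q+K_-)U}\approx W(K_-+D_-+T_+)\approx W(K_-+D_-).
\end{equation*}
Multiply on the right by $W_+\approx W_-^*\ep{2\pi\iu\Qb}$ and use Lemma~\ref{lem:W} once more. The result is
\begin{equation}\label{eq:identity}
U^*W_-UW_-^*\,\ep{2\pi\iu\Qb}\approx\ep{2\pi\iu(\Qb+D_-)}.
\end{equation}
Each of $U$, $W_-$, $\Qb$ and $D_-$ commutes with $P$ up to $\vsmall$. We apply $\detP$ to~\eqref{eq:identity}. The first four factors cancel by~\eqref{eq:det1}, and~\eqref{eq:det2} leaves
\begin{equation*}
\ep{2\pi\iu\Tr(P\Qb)}\approx\ep{2\pi\iu\Tr(P\Qb)}\,\ep{2\pi\iu\Tr(PD_-)}.
\end{equation*}
Finally, $UPU^*\approx P$ implies $\Tr(PD_-)\approx\Tr(PT_-)$. Hence $\ep{2\pi\iu\Tr(PT_-)}\approx1$, which proves the theorem.\qed

\begin{rem}
Suppose that $p$ is tame, Assumption~\ref{ass:U} holds, and $\Tr(PT_-)$ stays away from $\bbZ$. Then $E_{p+1}-E_p\leq CL^{-1}\log L$, for otherwise the theorem would apply along a subsequence. This is the rate in the higher-dimensional Lieb-Schultz-Mattis theorem~\cite{Hastings,NS}. At most the logarithm can be removed. Indeed, take $H=-\sum_x(c^*_{x+1}c_x+c_x^*c_{x+1})$ on a ring of $2L$ sites with $L$ odd, $q_x=c_x^*c_x$, and $U$ the translation by one site. The ground state is unique, half filled, and has a gap $2\sin(\pi/(2L))$, while $|\Tr(PT_-)|=\Tr(Pq_0)=1/2$.
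\end{rem}

\appendix

\section{Existence of transport operators}\label{app:T}

This appendix is not used in the proof above. It shows that Assumption~\ref{ass:U} allows for a choice of $T_\pm$ as in~\eqref{eq:T}.

Let $\bbE_S$ be the trace-preserving conditional expectation onto the observables supported in $S$. It is a contraction and preserves self-adjointness. Moreover, $\bbE_\emptyset$ is the normalized trace and $\bbE_S\bbE_{S'}=\bbE_{S\cap S'}$. The last identity holds because all $\bbE_S$ are diagonal in one basis: products of traceless on-site basis matrices for spins, and even Majorana monomials for fermions.

Let $r:=\lceil\sqrt L\rceil$. For $\diam(Z)\leq R$, set $t_Z:=U^*q_ZU-q_Z$ and $t'_Z:=\bbE_{Z_{(r)}}t_Z$. Both are traceless, and $t_Z\approx t'_Z$. This is uniform in $Z$, since locality preservation can be applied to the worst $Z$ for each $L$. By charge conservation,
\begin{equation*}
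T:=U^*QU-Q=\sum_{Z\subset\Gamma}t_Z=-\sum_{Z\not\subset\Gamma}t_Z.
\end{equation*}
Hence $T\approx\bbE_ST$ both for $S=\Gamma_{(r+R)}$ and for $S=(\Lambda\setminus\Gamma)_{(r+R)}$. These two sets intersect inside $S_-\cup S_+$, where $S_\pm:=(\partial_\pm)_{(r+R)}$, so $T\approx\bbE_{S_-\cup S_+}T$. No $Z_{(r)}$ meets both $S_-$ and $S_+$, and $t_Z'$ is traceless, so $\bbE_{S_-\cup S_+}t'_Z=\bbE_{S_-}t'_Z+\bbE_{S_+}t'_Z$. Summing over $Z\subset\Gamma$, we obtain
\begin{equation*}
T\approx\widetilde T_-+\widetilde T_+,\qquad \widetilde T_\pm:=\bbE_{S_\pm}T\in\caB_\pm.
\end{equation*}
By Lemma~\ref{lem:W}, $W(\widetilde T_-)W(\widetilde T_+)\approx U^*\ep{2\pi\iu Q}U=1$. The unitary $W(\widetilde T_-)\approx W(\widetilde T_+)^*$ thus lies in both $\caB_-$ and $\caB_+$. Applying the conditional expectations of two disjoint neighbourhoods of $\partial_-$ and $\partial_+$ shows that it equals a scalar up to $\vsmall$, which we may take to be $\ep{2\pi\iu\nu}$ with $\nu\in[0,1)$. Then $T_\pm:=\widetilde T_\pm\pm\nu$ satisfy~\eqref{eq:T}. This last normalization is the one used in~\cite{BBDF1,BBDF3}.

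\begin{thebibliography}{99}

\bibitem{ASS}
J.E.~Avron, R.~Seiler, and B.~Simon.
Charge deficiency, charge transport and comparison of dimensions.
\emph{Commun. Math. Phys.}, 159:399--422, 1994.

\bibitem{BBDF1}
S.~Bachmann, A.~Bols, W.~De~Roeck, and M.~Fraas.
A many-body index for quantum charge transport.
\emph{Commun. Math. Phys.}, 375:1249--1272, 2020. arXiv:1810.07351.

\bibitem{BBDF2}
S.~Bachmann, A.~Bols, W.~De~Roeck, and M.~Fraas.
Many-body Fredholm index for ground-state spaces and Abelian anyons.
\emph{Phys. Rev. B}, 101:085138, 2020. arXiv:1910.04908.

\bibitem{BBDF3}
S.~Bachmann, A.~Bols, W.~De~Roeck, and M.~Fraas.
Rational indices for quantum ground state sectors.
\emph{J. Math. Phys.}, 62:011901, 2021. We follow the corrected version, arXiv:2001.06458.

\bibitem{Drouot}
A.~Drouot.
Fractional Hall conductance in quantum spin systems.
arXiv:2612.10740, 2026.

\bibitem{Hastings}
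M.B.~Hastings.
Lieb-Schultz-Mattis in higher dimensions.
\emph{Phys. Rev. B}, 69:104431, 2004.

\bibitem{HK}
M.B.~Hastings and T.~Koma.
Spectral gap and exponential decay of correlations.
\emph{Commun. Math. Phys.}, 265:781--804, 2006.

\bibitem{HM}
M.B.~Hastings and S.~Michalakis.
Quantization of Hall conductance for interacting electrons on a torus.
\emph{Commun. Math. Phys.}, 334:433--471, 2015.

\bibitem{HW}
M.B.~Hastings and X.-G.~Wen.
Quasiadiabatic continuation of quantum states: The stability of topological ground-state degeneracy and emergent gauge invariance.
\emph{Phys. Rev. B}, 72:045141, 2005.

\bibitem{HvdL}
P.~Horsch and W.~von~der~Linden.
Spin-correlations and low lying excited states of the spin-1/2 Heisenberg antiferromagnet on a square lattice.
\emph{Z. Phys. B}, 72:181--193, 1988.

\bibitem{KS}
A.~Kapustin and N.~Sopenko.
Hall conductance and the statistics of flux insertions in gapped interacting lattice systems.
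\emph{J. Math. Phys.}, 61:101901, 2020. arXiv:2006.14151.

\bibitem{Kitaev}
A.~Kitaev.
Anyons in an exactly solved model and beyond.
\emph{Ann. Phys.}, 321:2--111, 2006.

\bibitem{KT}
T.~Koma and H.~Tasaki.
Symmetry breaking and finite-size effects in quantum many-body systems.
\emph{J. Stat. Phys.}, 76:745--803, 1994.

\bibitem{Laughlin}
R.B.~Laughlin.
Quantized Hall conductivity in two dimensions.
\emph{Phys. Rev. B}, 23:5632--5633, 1981.

\bibitem{LR}
E.H.~Lieb and D.W.~Robinson.
The finite group velocity of quantum spin systems.
\emph{Commun. Math. Phys.}, 28:251--257, 1972.

\bibitem{LSM}
E.~Lieb, T.~Schultz, and D.~Mattis.
Two soluble models of an antiferromagnetic chain.
\emph{Ann. Phys.}, 16:407--466, 1961.

\bibitem{NS}
B.~Nachtergaele and R.~Sims.
A multi-dimensional Lieb-Schultz-Mattis theorem.
\emph{Commun. Math. Phys.}, 276:437--472, 2007.

\bibitem{NSY1}
B.~Nachtergaele, R.~Sims, and A.~Young.
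Lieb-Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems.
\emph{Contemp. Math.}, 717:93--115, 2018.

\bibitem{NSY2}
B.~Nachtergaele, R.~Sims, and A.~Young.
Quasi-locality bounds for quantum lattice systems.~I.
\emph{J. Math. Phys.}, 60:061101, 2019.

\bibitem{Oshikawa}
M.~Oshikawa.
Commensurability, excitation gap, and topology in quantum many-particle systems on a periodic lattice.
\emph{Phys. Rev. Lett.}, 84:1535--1538, 2000.

\bibitem{Thouless}
D.J.~Thouless.
Quantization of particle transport.
\emph{Phys. Rev. B}, 27:6083--6087, 1983.

\end{thebibliography}

\end{document}
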